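\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\La}{\mathsf{a}}
\newcommand{\Lb}{\mathsf{b}}
\newcommand{\Lc}{\mathsf{c}}
\newcommand{\Le}{\mathsf{e}}
\newcommand{\Ln}{\mathsf{n}}
\newcommand{\Lr}{\mathsf{r}}
\newcommand{\Ls}{\mathsf{s}}
\newcommand{\Lu}{\mathsf{u}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title[Shimura curves of genus one and two]{Shimura curves of genus one and two with arbitrary level structure}
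\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all geometrically connected Shimura curves over $\Q$ of genus at most two attached to compact open subgroups of the finite idele group of a rational division quaternion algebra, and we give equations for their canonical models. The level is arbitrary and may involve the ramified primes.
\end{abstract}

\maketitle

\section{Introduction}

Fix an indefinite division quaternion algebra $B$ over $\Q$, of discriminant $D$, and a maximal order $\cO$. Each compact open subgroup $U$ of $\hat B^*$ gives a Shimura curve $X_U/\Q$, which is geometrically connected precisely when the reduced norm $\n$ maps $U$ onto $\hat\Z^*$. Conjugating $U$ or adjoining $-1$ does not change the curve. We therefore call {\em level} any open subgroup $U$ of $G=\hat\cO^*$ with $-1\in U$ and $\n(U)=\hat\Z^*$. The Riemann surface $X_U(\C)$ depends only on the subgroup $U^1$ of elements of norm $1$. The conjugacy class of $U^1$ under the normalizer $\tilde G$ of $\hat\cO$ is the {\em type} of $U$. None of these curves has real points \cite{Sh2}.

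Gonz\'alez and Rotger \cite[Theorem 3.4]{GR} gave equations for the eleven curves $X_0(D,N)$ of genus one, for which $U$ is the unit group of an Eichler order. With \cite{GR2}, \cite{Jo} and \cite{Ku}, this settles the Eichler levels of genus at most two. We remove the Eichler hypothesis: we find every level of genus at most two, and an equation over $\Q$ for each curve.
$$
\begin{array}{|l|c|c|c|}\hline
\text{genus}&0&1&2\\ \hline
\text{Eichler types}&3&11&3\\
\text{all types}&7&23&14\\
\text{types with infinitely many levels}&3&7&5\\ \hline
\end{array}
$$
\centerline{\em Shimura curves over $\Q$ of genus at most two.}
\medskip

Since \cite{GR}, equations have been found for hyperelliptic Shimura curves by Molina \cite{Mo} and Guo--Yang \cite{GY}, and for many Atkin--Lehner quotients of genus at most two by Padurariu--Saia \cite{PS} and Assaf--Hashimoto \cite{AH}. Voight \cite{Vo} listed the curves of genus at most two over totally real fields. These works start from Eichler orders. One of our curves, $X_0(6,25)/\langle w_{25}\rangle$, falls within their scope by its definition. For the matrix algebra, arbitrary levels of small genus are studied in \cite{SZ}, \cite{Ra}, \cite{Zy} and \cite{Ka}. The grouping of levels into families of abelian twists is borrowed from \cite{Ra} and \cite{Zy}.

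Section 2 explains two methods for finding models. The first is the method of Elkies \cite{El}, which recovers a covering from its ramification. The second handles unramified coverings, such as quotients of Jordan's Shimura covering \cite{Jo}. Section 3 contains the main result, Theorem \ref{one}, on genus one. One consequence is that, unlike the curves of \cite{GR}, a Shimura curve of genus one need not have a model $y^2=f(x)$. Section 4 treats genus two.

The appendix proves that the lists are complete. The absence of real points imposes a parity condition on coverings, and this makes a machine search unnecessary. We do not treat groups with $\n(U)\ne\hat\Z^*$, whose curves are not geometrically connected over $\Q$, nor Atkin--Lehner quotients.

\section{Explicit models for coverings of Shimura curves}

\subsection{Levels and their twists}

Put $X_D=X_G$ and $G=\prod G_p$. Let $\omega$ and $i$ denote roots of $x^2+x+1$ and $x^2+1$. We use the standard properties of canonical models \cite[\S9.2]{Sh1}. In particular, the tower of Shimura curves over $X_D$ is Galois with group $G/\{\pm1\}$, which acts on the constant field $\Q^{ab}$ through the norm. For a level $U$, strong approximation gives $\hat B^*=B^*U$, and $X_U\to X_D$ has degree $[G:U]=[G^1:U^1]$.

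We identify a subgroup of $G_p$ with its preimage in $G$, and write intersections by juxtaposition. For $p\nmid D$ we have $G_p=\GL_2(\Z_p)$, and we use these levels.
\begin{itemize}
\item For odd $p$, the groups $\Lb_p,\Ls_p,\Ln_p,\Le_p$ are the preimages of the following subgroups of $\PGL_2(\F_p)$: a Borel subgroup, the normalizer of a split torus, the normalizer of a nonsplit torus, and (for $p\equiv\pm3\bmod 8$) a subgroup $\gS_4$.
\item $\La_2$ is the preimage of the subgroup of order $3$ of $\GL_2(\F_2)$.
\item $\Lb_3'=\{\left(\begin{smallmatrix}a&b\\3c&d\end{smallmatrix}\right)\in\Lb_3: ab+cd\equiv0\bmod3\}$.
\end{itemize}
For $p\mid D$ write $\cO_p=\Z_{p^2}\oplus\Z_{p^2}\Pi$, where $\Z_{p^2}$ is the unramified quadratic extension of $\Z_p$, $\Pi^2=p$ and $\Pi a=\bar a\Pi$. Put $G_p(k)=1+\Pi^k\cO_p$. For $p=2$ we also view $\cO_2$ as the completed Hurwitz order.
\begin{itemize}
\item For $p\equiv2\bmod3$, let $\chi_p$ be a cubic character of $G_p/G_p(1)=\F_{p^2}^*$. Put $\Lc_p=\ker\chi_p$ and $\Lc_{2,q}=\ker\chi_2\chi_q$.
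\item $\Lu_p=(\Z_{p^2}+p\cO_p)^*$ and $\Lr_2=(\Z_2[i]+2\cO_2)^*=\langle i\rangle G_2(2)$.
\item $\Lr_2'=\langle i\rangle\cdot\{a+bi+cj+dk\in G_2(2):c+d\equiv0\bmod4\}$.
\end{itemize}

Suppose that the level $U$ is the kernel of a character $\phi$ of prime order $\ell$ of a level $V$. For $\psi:\hat\Z^*\to\mu_\ell$, the {\em twist} of $U$ by $\psi$ is the kernel of $\phi\cdot(\psi\circ\n)$. Its curve is the corresponding twist of the cyclic covering $X_U\to X_V$. Quadratic twists always refer to $\La_2\subset G$, $\Lr_2\subset\Lc_2$ or $\Lr_2'\subset\Lr_2$. Cubic twists refer to $\phi=\chi_p$ or $\chi_2\chi_q$.

Equations for cubic twists come from Kummer theory. Write the cyclic cubic extension as $Z^3-3PZ=Q$, with $Q^2+3R^2=4P^3$ and $P,Q,R\in\Q(X_V)$. Then $Z=v+P/v$ with $2v^3=Q+R\sqrt{-3}$. Twisting multiplies this radicand by an element of norm $1$ of $\Q(\sqrt{-3})$. So the twists are exactly the curves
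\begin{equation}\label{cubic}
Z^3-3PZ=rQ+3sR,\qquad r,s\in\Q,\quad r^2+3s^2=1 .
\end{equation}

\begin{lema}\label{twist}
Let $U\neq\Lr_2'$ be a level listed in Lemma \ref{list1} or \ref{list2}. Every level of the same type is conjugate to $U$ or to a twist of $U$.
\end{lema}

\pf Let $\Delta=N_{G^1}(U^1)/U^1$, the geometric automorphism group of $X_U\to X_D$. Levels with norm one subgroup $U^1$ correspond to complements of $\Delta$ in $N_G(U^1)/U^1$. Up to conjugation by $\Delta$, they are classified by $H^1(\hat\Z^*,\Delta)$.

The group $\Delta$ is trivial for $G,\Lb_p,\Ln_5,\Ln_7,\Le_5,\Lu_p$. It has order $3$ and nontrivial action for $\Ln_3,\Ls_5,\Lb_3'$, and then $H^1=0$. It has order $2$ for $\La_2$ and $\Lr_2$. A factor $\Lc_p$ or $\Lc_{2,q}$ contributes a direct factor $\Z/3\Z$ with trivial action. \fin

\begin{lema}\label{CM}
Let $R$ be the ring of integers of an imaginary quadratic field $K$ of class number one. Let $\iota:\hat R\to\hat\cO$ be an embedding, and let $U$ be a level.
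\begin{enumerate}
\item $\iota$ is conjugate under $U$ to an embedding induced by $R\to\cO$.
\item If $\iota(\hat R^*)\subset\iota(R^*)U$, the corresponding CM point of $X_U$ is $K$-rational. If $\iota(\hat R^*)\subset U$, it is also unramified over $X_D$.
\end{enumerate}
\end{lema}

\pf Part (1) follows from the Skolem--Noether theorem and $\hat B^*=B^*U$. Rationality follows from Shimura's reciprocity law and $\hat K^*=K^*\hat R^*$. In the last case the point has stabilizer $R^*/\{\pm1\}$ at both levels. \fin

\subsection{First method}

Let $U=\prod U_p$ be an intersection of levels named above, with $U_p\in\{G_p,\Lc_p,\Lu_p\}$ for $p\mid D$. The elements $\Pi$ lift the Atkin--Lehner group $W$ of $X_D$ to $X_U$. Then $X_U^*=X_U/W$ covers $X_D^*=X_D/W$ with degree $[G:U]$, and $\Q(X_U)$ is the compositum of $\Q(X_U^*)$ and $\Q(X_D)$. The monodromy at an elliptic point is the permutation of $G/U$ induced by a generator of its stabilizer. These actions are as follows.
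\begin{itemize}
\item For $\Lc_p$ the group is $\gS_3$. An element is odd exactly when its norm has odd valuation at $p$.
\item For $\Lu_p$ the action is affine on $\F_{p^2}$. Here $G_p(1)/G_p(2)$ acts by translations, $t\in\Z_{p^2}^*$ by $t/\bar t$, and $\Pi$ by Frobenius.
\item For $\Ln_3$ and $\Le_5$ the groups are $\gS_3$ and $\gS_5=\PGL_2(\F_5)$. An element is odd exactly when its norm is a nonsquare modulo $3$, respectively $5$.
\end{itemize}
We shall often use that a covering without geometric automorphisms has at most one model over $\Q$.

\begin{lema}\label{cheb}
Let $C$ be the conic $\lambda_1x_1^2+\lambda_2x_2^2+\lambda_3x_3^2=0$, and $C^*$ its quotient by the sign changes. Take a cubic covering of $C^*$ over $\Q$, simply branched at $x_1=0$ and $x_2=0$, totally branched at $x_1^2=\nu x_2^2$, and unramified elsewhere. Its pullback to $C$ is
$$y^2=-\lambda_3\left(\lambda_1x^2(x^2+3\nu)^2+\lambda_2(3x^2+\nu)^2\right),\qquad \frac{x_1}{x_2}=\frac{x(x^2+3\nu)}{3x^2+\nu}.$$
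\end{lema}

\pf There is only one cubic covering with this ramification. It is given by the identity $X(X+3\nu)^2-\nu(3X+\nu)^2=(X-\nu)^3$. Put $X=x^2$. \fin

The stabilizers of the elliptic points of $X_D^*$ have the following generators, by \cite[Propositions 5.6 and 5.7]{GR}:
$$
\begin{array}{c|c|c}
D=6&D=10&D=22\\ \hline
1-\omega,\ \sqrt{-6},\ 1+i&\omega,\ \sqrt{-2},\ \sqrt{-5},\ \sqrt{-10}&\omega,\ 1+i,\ \sqrt{-11},\ \sqrt{-22}
\end{array}
$$
We need the positions of these points. The three conics are classical \cite{Ku}, and for $D=6,10$ the positions are in \cite{El}. We include a short proof.

\begin{prop}\label{conics}
{\rm(1)} Let $T$ be the coordinate on $X_6^*$ with values $0,1,\infty$ at the points of $1-\omega,\sqrt{-6},1+i$. Then $\Q(X_6)=\Q(\sqrt{-3T},\sqrt{3(T-1)})$.

{\rm(2)} For $q=5,11$, the curve $X_{2q}$ is $\alpha a^2+\beta b^2+9c^2=0$, with $(\alpha,\beta)=(2,25)$ and $(16,11)$ respectively. The fixed points of $w_q,w_2,w_{2q}$ are $a=0$, $b=0$, $c=0$. The elliptic points of order $3$ are $(1:\pm1:\pm\sqrt{-3})$.
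\end{prop}

\pf By \cite[Lemma 5.10 and Theorem 5.12]{GR}, the elliptic points of order $2$ and $3$ on these curves have residue fields $\Q(i)$ and $\Q(\omega)$. For $D=10,22$, complex conjugation acts on the latter as $w_D$. The three quadratic subextensions of $\Q(X_D)/\Q(X_D^*)$ are determined by their branch points and these residue fields. This gives (1). It also gives (2) for some rational $\alpha,\beta$ with $\alpha+\beta=27$, and both are positive because there are no real points.

By Lemma \ref{cheb}, $X_{\Lc_2}$ is $y^2=-\alpha(x^2(x^2-9)^2+\beta(x^2-1)^2)$. With $u=-\alpha(x^2+3)/4$, it maps onto the elliptic curve $v^2+\alpha uv+\alpha^2v=u^3$. This is the normal form of a curve with a point of order $3$. The curve has conductor $4q$ by the Jacquet--Langlands correspondence, since $X_{2q}$ has genus zero and the two-dimensional representation of $B_2^*/\Q_2^*G_2(1)=\gS_3$ has conductor $4$. By \cite[Table 1]{Cr}, the curves of conductor $20$ with a point of order $3$ have $\alpha=2$ or $32$. The only one of conductor $44$ has $\alpha=16$. Finally, $\alpha<27$. \fin

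\subsection{Second method}

\begin{prop}\label{unram}
Let $C:y^2=f(x)$ have genus one over $\Q$ and no real points, and let $w(x,y)=(x,-y)$. Consider geometrically connected unramified coverings of $C$ over $\Q$.
\begin{enumerate}
\item Any two of degree $2$ are quadratic twists of each other.
\item For $\Delta=\Z/3\Z$ or $\mu_3$, at most one has group $\Delta$ and admits a lift of $w$ over $\Q$. Put $\epsilon=1$ or $-3$ accordingly. If a cubic $P(z)-xQ(z)$ has discriminant in $\epsilon f(x)\Q^{*2}$, then this covering is $x=P(z)/Q(z)$, and it has the model
$$y^2=\epsilon\operatorname{disc}_Z\frac{P(Z)Q(z)-P(z)Q(Z)}{Z-z}.$$
\end{enumerate}
\end{prop}

\pf Let $E=\Jac C$. The fibre product of two geometrically distinct double coverings would be a torsor $C'$ under $E$ with $[C]=2[C']$. This is impossible, because $2$ kills $H^1(\R,E)$.

For (2), use the exact sequence
$$0\to H^1(\Q,\Delta)\to H^1(C,\Delta)\to\operatorname{Hom}_{\Q}(E[3],\Delta).$$
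The last group has order at most $3$, since $\det E[3]=\mu_3$. The involution $w$ acts by $1$ on the left and by $-1$ on the right. So up to sign there is at most one geometrically nontrivial class $\tau$ with $w^*\tau=\pm\tau$. The map $P/Q$ is simply branched at the roots of $f$, so its pullback to $C$ is such a class. Removing a known root from a cubic changes its discriminant by a square, and this gives the model. \fin

\section{Genus one Shimura curves}

The following lemma is proved in the appendix.

\begin{lema}\label{list1}
The types of genus zero are $G,\Lc_2,\Le_5$ for $D=6$, and $G,\Lc_{2,q}$ for $D=2q=10,22$. The types of genus one are the twelve in Table 1 and the eleven Eichler types. The latter are $G$ for $D=14,15,21,33,34,46$; $\Lb_5,\Lb_7,\Lb_{13}$ for $D=6$; and $\Lb_3,\Lb_7$ for $D=10$.
\end{lema}

A conic which maps onto a pointless conic is isomorphic to it. So each curve of genus zero is isomorphic to $X_6$, $X_{10}$ or $X_{22}$.

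\begin{teor}\label{one}
Up to conjugation, the levels of genus one are the eleven Eichler levels, the levels in Table 1, and the twists of the latter by the characters of order $\ell$, whenever $\ell$ is given. The curve of each level in the table is $y^2=f(x)$ over $\Q$.
$$
\begin{array}{|c|c|c|l|c|}\hline
D&U&[G:U]&\quad f(x)&\ell\\ \hline
6&\Lu_2&4&-3x^4+14x^2-27&\\
6&\Lr_2&6&-3x^4-10x^2-3&2\\
6&\Ln_5&10&-75x^4-370x^2-243&\\
6&\Lr_2'&12&-3x^4+14x^2-27&2\\
6&\Lc_2\Lb_5&18&-4x^4-11x^2-16&3\\ \hline
10&\Lu_2&4&-3x^4+4x^3+8x-12&\\
10&\Lb_3'&12&-32x^4+61x^2-32&\\ \hline
14&\Lc_2&3&-4x^4-11x^2-8&3\\
14&\Ln_3&3&-256x^4+181x^2-32&\\
14&\Lc_2\Ln_3&9&-16x^4+13x^2-8&3\\ \hline
15&\La_2&2&-27x^4+158x^2-243&2\\ \hline
34&\Lc_{17}&3&-3x^4-2x^3-5x^2+2x-3&3\\ \hline
\end{array}
$$
\centerline{\rm Table 1. The curves of genus one of non-Eichler type.}
\smallskip

\noindent The twists of $\Lr_2,\Lr_2',\La_2$ by the character of $\Q(\sqrt d)$ have the equations
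\begin{align}
\eta^2&=-3(\xi^2+1),&\zeta^2&=-3d(4\xi^2+1);\label{t1}\\
y^2&=-(3x^2+1)(x^2+3),&z^2&=d(x^2+3);\label{t2}\\
y^2&=-(3x^2+1)(x^2+27),&z^2&=d(x^2+27).\label{t3}
\end{align}
The cubic twists are obtained by applying \eqref{cubic} to the cubics in \eqref{cubics} with $\epsilon=1$.
\end{teor}

\pf By Lemmas \ref{twist} and \ref{list1}, it remains to find the equations and the levels of type $\Lr_2'$. We write $\sim$ for equality modulo squares.

\smallskip\noindent{\em Level $\Lu_2$, $D=6$.} The cycle types at $T=0,1,\infty$ are $(3,1)$, $(2,1,1)$, $(4)$. Hence
$$T=z^3(4-3z),\qquad T-1=-(z-1)^2(3z^2+2z+1).$$
Adjoining $\sqrt{-3T}$ amounts to putting $3z=4/(1-x^2)$. Then $3(T-1)\sim f(x)$.

\smallskip\noindent{\em Level $\Lu_2$, $D=10$.} Put $T=1-b^2/a^2$, so that $\Q(X_{10})=\Q(\sqrt{1-T},\sqrt{25T-27})$. Since $\sqrt{-5}\notin G_2(2)$, the cycle types at $0,\infty,1,27/25$ are $(3,1)$, $(2,2)$, $(2,1,1)$, $(2,1,1)$. Thus $T=kz/(z^2+lz+m)^2$ over $\Q$. The critical points $z_1,z_2$ over $1$ and $27/25$ are rational, and they are the roots of $3z^2+lz-m$. For $\rho=z_1/z_2$ we get
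$$\frac{27}{25}=\frac{T(z_2)}{T(z_1)}=\frac{\rho(\rho+3)^2}{(3\rho+1)^2},\quad\text{that is,}\quad(\rho-3)(25\rho^2-18\rho+9)=0.$$
So $\rho=3$, and we may take $T=16z/(z^2-4z-1)^2$. Then $1-T\sim z^2-6z+1$ and $25T-27\sim-(3z^2-22z+27)$. Put $z=3+x+2/x$.

\smallskip\noindent{\em Level $\Ln_5$.} We first compute $X_{\Le_5}^*$. Its cycle types at $0,1,\infty$ are $(3,2)$, $(2,2,1)$, $(4,1)$. Place the triple zero of $T$ at $z=0$ and the fourfold pole at $\infty$. Then $1-T$ is $(z^2+mz+n)^2(z+r)$ divided by its own terms of degree at most one. Here $nr\ne0$, and the coefficient $2mn+r(m^2+2n)$ of $z^2$ vanishes. So $m\neq0$, and after scaling
\begin{equation}\label{quintic}
1-T=\frac{(z^2+z+n)^2(z+r)}{n\left((n+2r)z+nr\right)},\qquad n=-\frac r{2r+2}.
\end{equation}
The other two zeros of $T$ coincide only for $r=3$. With $t=2z$ we obtain
\begin{equation}\label{e5}
T=\frac{4t^3(t+5)^2}{27(5t-2)},\qquad T-1=\frac{(t+6)(2t^2+4t-3)^2}{27(5t-2)}.
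\end{equation}
In $\gS_5$, the group $\Ln_5$ is the stabilizer of a pair. For
$$T=\frac{12500\,v^3(3v-2)}{27(1-2v)^4(1+3v)^4(v+2)^2},$$
the polynomial $4t^3(t+5)^2-27T(5t-2)$ is divisible by
$$t^2+\frac{5v(1-6v)}{(1-2v)(1+3v)}\,t+\frac{50v^2}{(1-2v)^2(1+3v)(v+2)}.$$
As $[\Q(v):\Q(T)]=10$, we have $\Q(X_{\Ln_5}^*)=\Q(v)$. The numerator of $1-T$ is
$$(12v^2+28v+3)(54v^4+27v^3-54v^2+13v-6)^2.$$
Hence $-3T\sim5v(2-3v)$ and $3(T-1)\sim-(12v^2+28v+3)$. Put $v=2/(5x^2+3)$.

\smallskip\noindent{\em Level $\Lr_2$.} The cubic covering $X_{\Lc_2}^*\to X_6^*$ is totally branched at $0$ and simply branched at $1$ and $\infty$. In a suitable coordinate $\xi^2$ it is
$$1/T=(\xi^2+1)(4\xi^2+1)^2=1+\xi^2(4\xi^2+3)^2.$$
So $X_{\Lc_2}$ is $\eta^2=-3(\xi^2+1)$. Its six elliptic points form three conjugate pairs, which are permuted cyclically by $G/\Lc_2$. The double covering $X_{\Lr_2}$ is branched at two pairs, and we may take these to be given by $4\xi^2+1=0$. Thus it has the form \eqref{t1} for some $d$.

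Apply Lemma \ref{CM} to the normal level $G_2(2)\subset\Lr_2$, with $R=\Z[\omega]$ and $R=\Z[i]$. The fibres at $\xi=\infty$ and $\xi=i$ therefore split over $\Q(\omega)$ and $\Q(i)$ respectively. The first gives $d\sim1$ or $-3$, and the second gives $d\sim\pm1$. So $d\sim1$. Put $x=(\zeta+2\eta)/3$ and $y=4x\xi$.

\smallskip\noindent{\em Level $\Lr_2'$.} By Proposition \ref{unram}(1), the curve is \eqref{t2} for some $d$. Since $\Z_2[i]^*\subset\Lr_2'$, Lemma \ref{CM} gives a $\Q(i)$-rational point which is unramified over an elliptic point of order $2$ of $X_6$. It has $\eta=0$, hence $x=\pm1$. Thus $d\sim\pm1$, and the substitution $x\mapsto1/x$ exchanges $d$ and $-d$. For $d=1$, the substitution $x\mapsto(x-3/x)/2$ gives $f$.

The involution $\zeta\mapsto-\zeta$ lifts to
$$(x,y,z)\mapsto\left(-1/x,\,-y/x^2,\,\pm\sqrt{-1}\,y/(xz)\right).$$
The normalizer of $\Lr_2'^{\,1}$ in $G^1$ lies in $\Lc_2$, as one sees in $G_2/G_2(2)\simeq A_4$. So the group $\Delta$ in the proof of Lemma \ref{twist} is $\operatorname{Res}_{\Q(i)/\Q}\Z/2\Z$. By Shapiro's lemma, $H^1(\hat\Z^*,\Delta)$ consists of the quadratic characters of $\operatorname{Gal}(\Q^{ab}/\Q(i))$. This group is a direct factor of $\hat\Z^*$. Hence every class comes from the subgroup $z\mapsto\pm z$, and every level of this type is conjugate to a quadratic twist.

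\smallskip\noindent{\em Level $\La_2$.} By \cite[Theorem 3.4]{GR} and Proposition \ref{unram}(1), the curve is \eqref{t3} for some $d$. Lemma \ref{CM} applies to $\Q(\omega)$ and $\Q(\sqrt{-7})$, since $(R/2R)^*$ has odd order in both cases. The first point lies over a fixed point of $w_3$, so $x\in\{0,\infty\}$ and $d\sim\pm1,\pm3$. If $d\sim\pm3$, then both $x^2+27$ and $3x^2+1$ have odd valuation at the second point, at the inert prime $3$. No value of $x$ has this property. So $d\sim\pm1$, and $x\mapsto3/x$ exchanges $d$ and $-d$. For $d=1$, substitute $x\mapsto3(x-3/x)/2$.

\smallskip\noindent{\em The remaining levels.} Each gives an unramified cubic covering of a curve $C$ in \cite[Table 1]{GR}, or of the first curve computed below. The group is $\Z/3\Z$ for $\Lc_p$, and $\mu_3$ for $\Ln_3$ and $\Lb_3'$. The involution $w$ is induced by $w_{DN}$. It lifts because $\Pi$ normalizes $\Lc_p$ and $\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$ normalizes $\Lb_3'$. Proposition \ref{unram}(2) applies with the following data, where $C$ is $y^2=h(x)$.
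{\small
\begin{equation}\label{cubics}
\begin{array}{c|l|l|c|c}
D,\ U&\quad h(x)&\quad\text{cubic}&\text{disc}&\epsilon\\ \hline
14,\ \Lc_2&-x^4+13x^2-128&2z^3+4z-x(z^2+1)&4h&1\\
14,\ \Ln_3&-x^4+13x^2-128&16z^3-6z-x(3z^2-1)&-108h&-3\\
14,\ \Lc_2\Ln_3&-4x^4-11x^2-8&2z^3-3z-x(3z^2-1)&-27h&-3\\
6,\ \Lc_2\Lb_5&-x^4+61x^2-1024&2z^3+8z-x(z^2+1)&4h&1\\
10,\ \Lb_3'&-2x^4-11x^2-32&4z^3-6z-x(3z^2-2)&-108h&-3\\
34,\ \Lc_{17}&h_{34}(x)&z^2+z+1-x(z^3-z^2+z)&h&1
\end{array}
\end{equation}}
Here $h_{34}=-3x^4+26x^3-53x^2-26x-3$. The resulting models are those of Table 1. \fin

\begin{cor}
For each row of Table 1 with $\ell=3$, all but finitely many twists have order $6$ in the Weil--Ch\^atelet group of their Jacobian. In particular, these Shimura curves have no quadratic points and no model $y^2=f(x)$ over $\Q$.
\end{cor}

\pf The untwisted curve has order $2$ in $H^1(\Q,E)$, where $E$ is its Jacobian. The group $\Z/3\Z$ acts by translations, so twisting by $\psi$ adds the image of $\psi$ under $H^1(\Q,\Z/3\Z)\to H^1(\Q,E)$. This map has finite kernel by the Mordell--Weil theorem. \fin

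\section{Genus two Shimura curves}

The next lemma is also proved in the appendix. Equations for its three Eichler curves are in \cite{GR2}.

\begin{lema}\label{list2}
The types of genus two are $G$ for $D=26,38,58$, and the eleven in Table 2.
\end{lema}

\begin{teor}\label{two}
Up to conjugation, the levels of genus two are the three Eichler levels, the levels in Table 2, and the cubic twists of those with $\ell=3$. The curve of each level in the table is $y^2=f(x)$ over $\Q$.
$$
\begin{array}{|c|c|c|l|c|}\hline
D&U&[G:U]&\quad f(x)&\ell\\ \hline
6&\Lu_3&9&-3(x^6+6x^4-39x^2+48)&\\
6&\Ls_5&15&-(75x^6+130x^4+83x^2+16)&\\
6&\Lc_2\Le_5&15&-(3x^6-53x^4+241x^2+1)&3\\
6&\Ln_7&21&-(1323x^6-686x^4+35x^2+16)&\\ \hline
10&\Lc_2&3&-2(x^6+7x^4+31x^2+25)&3\\
10&\Lc_5&3&-(x^6-16x^4+77x^2+2)&3\\
10&\Ln_3&3&-(2x^6+237x^4+168x^2+25)&\\ \hline
22&\Lc_2&3&-(x^6-7x^4+59x^2+11)&3\\
22&\Lc_{11}&3&-11(x^6-2x^4+49x^2+16)&3\\
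22&\Ln_3&3&-(16x^6+195x^4+210x^2+11)&\\
22&\Le_5&5&-(16x^6+83x^4-62x^2+11)&\\ \hline
\end{array}
$$
\centerline{\rm Table 2. The curves of genus two of non-Eichler type.}
\smallskip

\noindent The twists are obtained by applying \eqref{cubic} to the cubic $x^3-9x=3(x_1/x_2)(x^2-1)$ of Lemma \ref{cheb}.
\end{teor}

\pf By Lemmas \ref{twist} and \ref{list2}, only the equations need proof.

\smallskip\noindent{\em Cubic coverings of conics.} For $D=2q$, use Proposition \ref{conics} and Lemma \ref{cheb}. The data $(\lambda_1,\lambda_2,\lambda_3;\nu)$ for $\Lc_2,\Lc_q,\Ln_3$ are
$$(9,\beta,\alpha;-3),\qquad(9,\alpha,\beta;-3),\qquad(\alpha,\beta,9;1).$$
For $D=6$, formula \eqref{e5} shows that $X_{\Le_5}$ is $16a^2+27b^2+c^2=0$, where $(a^2:9b^2:c^2)=(t:2-5t:-t-6)$. The elliptic points $t=0,2/5,-6,-5$ of $X_{\Le_5}^*$ have generators $\sqrt{-3},1+i,\sqrt{-6},\omega$. So the data for $\Lc_2\Le_5$ and for $\Ls_5\subset\Le_5$ are $(27,1,16;-3)$ and $(27,16,1;-3/5)$.

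\smallskip\noindent{\em Level $\Le_5$, $D=22$.} Put $T=1-a^2/b^2$, so that $\Q(X_{22})=\Q(\sqrt{1-T},\sqrt{16T-27})$. The cycle types at $0,1,\infty,27/16$ are $(3,1,1)$, $(2,2,1)$, $(4,1)$, $(2,1,1,1)$. So the covering is \eqref{quintic} with $r\in\Q$. Its last critical point is $z=-3(2r^2+2r+1)/(8r+6)$. Evaluating $1-T$ there gives
$$\frac{(3r+1)^2(2r^2-3)^3(6r^2+8r+3)}{4r^2(4r+3)^5}=-\frac{11}{16}.$$
The rational root test and a comparison of valuations at $2$ and $3$ leave $r=\pm2\cdot3^k$ with $|k|\le1$. Only $r=-2$ is a solution. Then
$$1-T\sim\frac{z-2}{5z-2},\qquad16T-27=-\frac{(2z-3)^2(4z^3+12z^2+7z-6)}{5z-2}.$$
Put $z=2(1-x^2)/(1-5x^2)$.

\smallskip\noindent{\em Level $\Lu_3$.} On $\F_9$, the linear part of $1-\omega$ is a reflection, and $(1-\omega)^2$ is a nonzero translation. So $1-\omega$ acts on the product of the two eigenlines by a $3$-cycle and a transposition. The element $1+i$ exchanges the factors, and its square is a transposition on each. Hence, over $\C(\sigma)$ with $\sigma^2=1-T$, the covering is the fibre product of
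$$4+a^2(a-3)=\frac8{1-\sigma}\quad\text{and}\quad4+b^2(b-3)=\frac8{1+\sigma}.$$
The Galois closure has degree $72$, so its subfields of degree $9$ are conjugate. With $m=ab$ we find $a+b=(m^3+9m^2-16)/(3m^2)$ and
$$T=\frac{432m^6}{(m-1)(m+2)^4(m-4)^4}.$$
This covering has no automorphisms, so it is $X_{\Lu_3}^*$ over $\Q$. The numerator of $1-T$ is $(m^3-9m^2-24m-16)(m^3+12m-16)^2$. Put $m=1-x^2$.

\smallskip\noindent{\em Level $\Ln_7$.} As in \cite{GR2}, we recover the curve from its elliptic quotients. Chen's isogeny, in the group-theoretic form of \cite{dSE}, shows that $\Jac X_{\Ln_7}\times\Jac X_{\Lb_7}$ is isogenous to the Jacobian of $X_{\Ls_7}=X_0(6,49)/\langle w_{49}\rangle$. By Ribet's isogeny theorem (see \cite[\S2.2]{PS}), every elliptic curve of conductor $294$ with local root number $+1$ at $7$ is therefore a factor of $\Jac X_{\Ln_7}$.

The form $\Phi=8X^3+X^2Z-2XZ^2-Z^3$ is irreducible, with discriminant $-1176$. For nonzero $P\in\Q^2$, let $E_P$ be the elliptic curve $y^2=\Phi(sP+P')$, where $\det(P,P')=1$. Its invariants at $P=(X,Z)$ may be taken to be
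$$c_4=7(7X^2+10XZ+Z^2),\qquad c_6=7(113X^3+57X^2Z+33XZ^2+13Z^3).$$
No nontrivial element of $\PGL_2(\Q)$ permutes the roots of $\Phi$, so $E_P$ determines the line through $P$. Comparing with \cite[Table 1]{Cr}, the curves $E_P$ and $E_Q$ with
$$P\in\{(5,-8),(13,24)\},\qquad Q\in\{(-7,0),(49,56)\}$$
form two complete isogeny classes of conductor $294$. They have potentially good reduction at $7$, with discriminants of valuation $4$ and $8$. Their root number at $7$ is thus $(\frac{-3}7)=1$, by \cite[Proposition 2]{Ro}.

By the Hurwitz formula, the three involutions of $W$ have $6,2,2$ fixed points on $X_{\Ln_7}$. So there are two elliptic quotients, one in each class. They are double coverings of $X_{\Ln_7}^*\simeq\PP^1$ with three common branch points. We may move these over $\Q$ to the roots of $\Phi$. The fibre product of $E_P$ and $E_Q$ is then
$$y^2=\det(Q,P)\,\Phi(P-x^2Q).$$
As there are no real points, $\det(Q,P)\Phi(P)<0<\det(Q,P)\Phi(Q)$. Only $P=(13,24)$, $Q=(49,56)$ satisfies this, and it gives $f$ up to a square. \fin

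\section{Appendix: the levels of genus at most two}

We prove Lemmas \ref{list1} and \ref{list2}. Every group between a level and $G$ is a level, so we may descend from $G$ through maximal subgroups. The curve $X_D$ has genus at most two only for the twelve values of $D$ in those lemmas, by the genus formula \cite[Proposition 5.2]{GR}.

\subsection{Characters and parity}

Let $p\mid D$. Then $G_p(k)/G_p(k+1)=\F_{p^2}$, and a unit with residue $t$ acts on it by $t/\bar t$ for odd $k$ and trivially for even $k$. The norm one part is the whole quotient for odd $k$, and the line of trace zero for even $k$. For odd $k$, the commutator of $1+a\Pi^k$ and $1+b\Pi^l$ has leading term
\begin{equation}\label{comm}
(a\bar b-\bar ab)\Pi^{k+l}\quad(l\text{ odd}),\qquad a(\bar b-b)\Pi^{k+l}\quad(l\text{ even}).
\end{equation}
For odd $p\nmid D$, the congruence quotients of $G_p^1$ are copies of $\mathfrak{sl}_2(\F_p)$.

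\begin{lema}\label{ab}
The following groups have these abelianizations.
\begin{enumerate}
\item $G_p^1$, $p\mid D$: the norm one group $\F_{p^2}^1$, cyclic of order $p+1$.
\item $G_p^1$, $p\nmid D$: cyclic of order $4,3,1$ for $p=2$, $p=3$, $p\ge5$. It is generated by any element of that order and inverted by $\operatorname{diag}(1,-1)$.
\item $\Lb_p^1$: $\F_p^*$ through the entry $a$ if $p\ge5$, and $\F_3^*\times\F_3^2$ through $(a,ab,cd)$ if $p=3$.
\item $\Le_5^1$ and $\Ln_5^1$: cyclic of orders $3$ and $4$, generated by any element of that order.
\item $\Lu_2^1$: generated by $\omega$, $-1$ and $v^2$, where $v=2+\sqrt5\in\Z_2[\omega]$.
\end{enumerate}
\end{lema}

\pf In (1) and (5), the quotients of odd degree have no coinvariants. By \eqref{comm}, those of even degree are covered by commutators, except those of degree $2$ and $4$ in (5). These are generated by $-1$ and $v^2=1+4v$. Part (2) is classical. In (3), the two unipotent subgroups generate the pro-$p$ radical, and conjugation by the diagonal gives the result. In (4), $\mathfrak{sl}_2(\F_5)$ has no coinvariants, so we may reduce modulo $5$. \fin

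\begin{lema}\label{parity}
If $U\subset V$ are levels, then $g(X_U)-1\equiv[V:U](g(X_V)-1)\bmod2$.
\end{lema}

\pf The divisor of a discriminant of $\Q(X_U)/\Q(X_V)$ is the pushforward of the ramification divisor plus twice a rational divisor. Rational divisors on $X_V$ have even degree, as there are no real points. So $4$ divides the degree of the ramification divisor. Apply the Hurwitz formula. \fin

In particular, no curve $X_U$ of genus two covers a curve $X_V$ of genus one.

\begin{lema}\label{test}
Let $U\subset V$ be levels, and let $\psi$ be a character of $V^1$ which is trivial on $U^1$.
\begin{enumerate}
\item For each set $\Sigma$ of primes there is $u\in U$ of norm $-1$ at $\Sigma$ and $1$ elsewhere, and $\psi(u^2)=1$. If $p\in\Sigma$ is odd and divides $D$, then $u_p^2$ is a nonsquare in $\F_{p^2}^1$.
\item If $X_U\to X_V$ is unramified, then $\psi$ kills every root of $x^2+1$ or $x^2+x+1$ in $V^1$.
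\end{enumerate}
\end{lema}

\pf In (1) we have $u^2\in U^1$, and the two square roots of $u_p^2$ in $\F_{p^2}$ have norm $-1$. In (2), Lemma \ref{CM}(1) conjugates the root under $U$ to an elliptic element of $V^1\cap B$. This lies in $U^1$ because the covering is unramified. \fin

\subsection{Coverings of the curves of genus zero}

The seven types of genus zero have the following numbers $e_k$ of elliptic points of order $k$. We put $\mu=-2+e_2/2+2e_3/3$.
$$
\begin{array}{c|ccc|cc|cc}
D&&6&&\multicolumn{2}{c|}{10}&\multicolumn{2}{c}{22}\\
V&G&\Lc_2&\Le_5&G&\Lc_{2,5}&G&\Lc_{2,11}\\ \hline
(e_2,e_3)&(2,2)&(6,0)&(2,4)&(0,4)&(0,6)&(2,4)&(6,6)\\
\mu&1/3&1&5/3&2/3&2&5/3&5
\end{array}
$$

\begin{prop}\label{max}
Let $V$ be a level of one of these types. Let $U$ be a level of genus $g\le2$ which is a maximal subgroup of $V$. If $g\ne1$, the type of $U$ is listed in Lemma \ref{list1} or \ref{list2}. If $g=1$, it is one of
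$$\Lb_5,\ \Lb_7,\ \Lb_{13},\ \Ln_5,\ \Lu_2,\ \Lr_2,\ \Lc_2\Lb_5\quad(D=6),\qquad\Lb_3,\ \Lb_7,\ \Lu_2\quad(D=10).$$
The type $\Lr_2$ occurs only for $V=\Lc_2$.
\end{prop}

\pf Let $m=[V:U]$. Let $F_k$ be the number of fixed points on $V/U$, summed over generators for the elliptic points of order $k$. Then
\begin{equation}\label{genus}
2g-2=m\mu-F_2/2-2F_3/3 .
\end{equation}
The permutation group $P$ induced by $V$ is primitive, and $V^1$ is transitive. Choose a minimal normal subgroup $M$ of $P$ inside the image of $V^1$. If $M$ is abelian, then it is regular and self-centralizing, and $P$ acts by affine maps.

\smallskip\noindent{\em Case 1: $M$ is not abelian.} The nonabelian composition factors of $V$ are groups $\operatorname{PSL}_2(\F_p)$ with $p\geq5$, each occurring at most once. So $M$ is the image of one $G_p^1$. Its centralizer is trivial, since otherwise it would be a second copy of $M$. Thus $P=\PGL_2(\F_p)$. By Dickson's classification, $U=V\cap L$ with $L=\Lb_p$, $\Ls_p$ ($p\geq7$), $\Ln_p$ or $\Le_p$. Put $\epsilon=(\frac{-1}p)$ and $\epsilon'=(\frac{-3}p)$. An element of order $k$ of $\operatorname{PSL}_2(\F_p)$ has $f_k$ fixed points, as follows.
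$$
\begin{array}{c|cccc}
&\Lb_p&\Ls_p&\Ln_p&\Le_p\\ \hline
m&p+1&p(p+1)/2&p(p-1)/2&p(p^2-1)/24\\
f_2&1+\epsilon&(p+1)/2&(p+1)/2-\epsilon&(p-\epsilon)/4\\
f_3&1+\epsilon'&(1+\epsilon')/2&(1-\epsilon')/2&(p-\epsilon')/3
\end{array}
$$
For $D=6,10,22$, the number $6(g(X_L)-1)$ equals $m-3f_2-4f_3$, $2m-8f_3$ and $5m-3f_2-8f_3$ respectively. It is at most $6$ only in these cases:
$$\Le_5,\ \Lb_5,\ \Lb_7,\ \Lb_{13},\ \Ln_5,\ \Ln_7\ \ (D=6),\qquad\Lb_7\ \ (D=10),\qquad\Le_5\ \ (D=22).$$
Suppose $V\ne G$. Then either $X_L$ has genus zero, or it has genus one and $X_U\to X_L$ is unramified. The latter forces $f_3=0$, because $X_V\to X_D$ ramifies over a point of order $3$. This leaves the types $\Lc_2\Le_5$ and $\Lc_2\Lb_5$.

\smallskip\noindent{\em Case 2: $V^1$ centralizes $M$.} Now $M=V^1/U^1$ is an irreducible quotient of the abelianization of $V^1$.

Suppose first that $V$ is not of type $\Lc_2$. The characters of $V^1$ are given by Lemma \ref{ab}. This includes the type $\Lc_{2,q}$, whose norm one group has the same commutator subgroup as $G^1$. The only quadratic character comes from the odd prime dividing $D$, and Lemma \ref{test}(1) excludes it. Among the cubic characters, the $\chi_p$ are fixed by $V$. The character $\theta$ with kernel $\Ln_3^1$, or with kernel $\Ls_5^1$ when $V=\Le_5$, is inverted by the elements of nonsquare determinant. So $m=3$, and the possibilities are these.
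\begin{itemize}
\item $D=6$, $V=G$: the character $\chi_2$, with two branch points.
\item $D=6$, $V=\Le_5$: the characters $\chi_2$ and $\theta$, each with four branch points.
\item $D=2q\ne6$, $V=G$: the characters $\chi_2,\chi_q,\theta$, each with four branch points, and $\chi_2\chi_q^{\pm1}$. The involution $w_p$ inverts only $\chi_p$. So the last two are conjugate, and each has two branch points.
\item Type $\Lc_{2,q}$: the characters $\chi_2$ and $\theta$, each with six branch points, so $g=4$.
\end{itemize}

Now let $V$ have type $\Lc_2$. Then $m$ is a power of $2$. If $V=\Lc_2$, it acts on $M$ through a $2$-group, so $m=2$. By Lemma \ref{CM}, the six elliptic points form three conjugate pairs, permuted cyclically by $G/\Lc_2$. By Lemma \ref{parity}, exactly two pairs ramify. So there is a single type, and $\Lr_2$ represents it. If $V$ is a nontrivial cubic twist of $\Lc_2$, the six points are Galois conjugate and all of them ramify. Then $2g-2=m$, so $g=m=2$. This contradicts Lemma \ref{parity}.

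\smallskip\noindent{\em Case 3: $M$ is abelian and not centralized by $V^1$.} By the Jordan--H\"older theorem, $M$ is one of the following irreducible $V$-modules: $\mathfrak{sl}_2(\F_p)$ with $p\nmid D$; $\F_{p^2}$ with $p\mid D$; or the normal Klein subgroup of $\gS_4$, at $3\nmid D$ or, for $V=\Le_5$, at $5$.

If $m\ge25$, each elliptic element fixes at most $m/9$ points. Then \eqref{genus} gives $2g-2\ge m(8\mu-2)/9>2$, where we use that $m\ge125$ when $D=6$. So $m=4$ or $9$. For type $\Lc_2$ only $m=9$ is possible, and then $F_2=6$ and $g=4$. For type $\Lc_{2,q}$ only $m=4$ is possible, and then $F_3=6$ and $g\ge3$.

Thus $V$ is $G$ or $\Le_5$, and $V=\prod V_p$. Some $V_p$ acts nontrivially on $M$, and its image contains $M$. The other factors map into the part of $M$ fixed by $V_p$, which is trivial. So $P$ is a quotient of $V_p$.

If $M$ is the Klein group at $3$ or $5$, we get $U=\Lb_3$ or $U=\Le_5\cap\Ln_5$. If $p\mid D$, then $G_p(1)$ maps onto $M$, the largest normal $p$-subgroup of $P$. The last $G_p(k)$ with nontrivial image has odd $k$, and \eqref{comm} forces $k=1$. By the conjugacy of complements, $U=\Lu_p$.

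For $m=4$ we have $F_2=0$ and $F_3=e_3$. So $g=1$ when $V=G$ and $D=6,10$, and $g=3$ otherwise. For $m=9$ and $V=G$ we have $F_2=2$ and $F_3=0$, so $g=2$. The smaller level $\Lu_3\Le_5$ has larger genus. \fin

\subsection{Coverings of the curves of genus one}

By Proposition \ref{max} and Lemma \ref{parity}, the lists of genus zero and two are complete. Moreover, after conjugation, a level $U$ of genus one lies in a level $V$ of genus one of one of two kinds. Either $V$ is an Eichler level, $\Ln_5$ or $\Lu_2$, or else $D=6$, $V\subset\Lc_2$ and $V^1=\Lr_2^1$.

The covering $X_U\to X_V$ is unramified, so $V^1/U^1$ is an abelian group. Let $\Psi$ be its character group. It is stable under $V$, and each of its elements is a product $\psi=\prod\psi_p$ of local characters.

\begin{prop}
If $U\ne V$, then $U$ has type $\La_2$, $\Lr_2'$, or one of the six types in \eqref{cubics}.
\end{prop}

\pf Let $V$ be of the first kind. By Lemma \ref{ab}, only $2$ and $3$ can divide $|\Psi|$.

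Let $\psi\in\Psi$ have order $2$. Lemma \ref{test}(1) with $\Sigma=\{p\}$ gives $\psi_p=1$ for odd $p\mid D$. By Lemma \ref{ab}, no such $\psi$ exists for $D=14,34,46$, and otherwise $\psi$ is supported at a single prime. For $\Lb_3$ and $\Lb_7$ we would have $\psi(-1)=-1$. For $D=21,33$ and for $\Lb_5,\Lb_{13},\Ln_5$, the character would be nontrivial on a root of $x^2+1$, against Lemma \ref{test}(2). For $\Lu_2$, it is determined by its values at $-1$ and $v^2$, so it is invariant under conjugation by $v$. Taking $\Sigma=\{2\}$, we have $u_2\in v\Lu_2^1$. Hence $\psi(v^2)=\psi(u^2)=1$, and $\psi$ is trivial.

This leaves $D=15$ and the character with kernel $\La_2^1$. Suppose it is the square of some $\phi\in\Psi$. Then $\phi_2(-1)=-1$ and $\phi_3^2=\phi_5^2=1$. Since $\phi(-1)=\phi_3(-1)=1$, we have $\phi_5\ne1$. Take $\Sigma=\{2,5\}$. Lemma \ref{ab}(2) gives $\phi_2(u_2^2)=1$. So $\phi(u^2)=\phi_5(u_5^2)=-1$, a contradiction.

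Next let $\psi$ have order a power of $3$. If $X_V$ has elliptic points of order $3$, then each $\psi_p$ kills the elements of order $3$. Indeed, we may invert a single component of a root of $x^2+x+1$ and apply Lemma \ref{test}(2) twice. An element of order $3$ of $\Lb_3^1$ has $(ab,cd)\equiv\pm(1,-1)$. So Lemma \ref{ab} leaves only the powers of $\chi_{17}$ for $D=34$, and the characters defined by $ab+cd$ for $\Lb_3$.

The curves without such elliptic points are $X_{21}$, $X_0(6,5)$ and $X_{14}$. Their groups of characters of $3$-power order are $1$, $\langle\chi_2\rangle$ and $\langle\chi_2,\theta\rangle$. In the last group, the only stable lines are $\langle\chi_2\rangle$ and $\langle\theta\rangle$. This finishes the first kind.

Now let $V^1=\Lr_2^1$, so that $\psi=\psi_2\psi_3$. The elements of norm $1$ in $G_2(2)$ are those $s=a+bi+cj+dk$ of norm $1$ with $a$ odd and $b,c,d$ even. Let $S$ be the subgroup of index $2$ where $4\mid b$. Since $4\mid b+c+d$, we have $\Lr_2'^{\,1}=\langle i\rangle S$.

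Fix a root $\gamma\in G_3^1$ of $x^2+1$. By Lemma \ref{test}(2), $\psi_2(\sigma)\psi_3(\gamma)=1$ for every pure quaternion $\sigma\in\Lr_2^1$. Taking $\sigma=i$ and $\sigma=is$ shows that $\psi_2(s)=1$ whenever $b=0$. In particular $\psi_2(-1)=1$, and so $\psi_3^2=1$. For $s\in S$ it follows that
$$\psi_2(s)=\psi_2\left((a+bi)/\sqrt{a^2+b^2}\right).$$
The last argument lies in $\pm\exp(4i\Z_2)$, and it generates this group topologically modulo $\pm1$ if $b\equiv4\bmod8$.

Take $\Sigma=\{2\}$, so that $\psi_2(u_2^2)=1$. The element $u_2\in\Lc_2$ has integral coordinates and norm $-1$. So three of its coordinates are odd and one is $2$ modulo $4$. Therefore $u_2^2$ or $u_2^4$ has $b\equiv4\bmod8$, and $\psi_2$ is trivial on $S$.

Finally take $\Sigma=\{3\}$. Then $u_2$ has exactly one odd coordinate, so $u_2^2\in S$. Hence $\psi_3(u_3^2)=1$. It follows that $\psi_3=1$ and $\psi_2(i)=1$. Thus $U^1=\Lr_2'^{\,1}$. \fin

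Conversely, the eight levels in this proposition contain all the elliptic elements of the corresponding $V^1$, so they have genus one. The other genera follow from \eqref{genus} as above. The listed types are distinguished by $D$, the index and the primes involved. This proves Lemmas \ref{list1} and \ref{list2}.

\end{document}
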